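\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{(\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\supp}{supp}

\title{Waiting for Trade When Delay Is Costly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the market of \citet{preusser} at arbitrary breakdown rates. A seller posts prices to privately informed buyers who arrive over time, and a hidden state determines whether trade is efficient. Preusser shows that, at sufficiently small rates, a seller with commitment power waits for the most favorable signal and extracts the maximal surplus. If some signal is second most favorable, this conclusion holds exactly up to an explicit rate, and waiting remains profit-maximizing strictly beyond that rate. With monotone likelihood ratios, a hidden concave program yields the efficient allocation at every rate. With a binary state, and more generally with one-dimensional beliefs, the commitment problem is solved at every rate, and no equilibrium attains its value. Without such restrictions, the rates at which waiting is optimal need not form an interval.
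\end{abstract}

\section{Introduction}

This paper studies how a market with uncertain gains from trade operates when delay is costly. The setting is that of \citet{preusser}. A seller owns one good and posts prices to short-lived buyers who arrive one at a time. A hidden state determines whether the buyers value the good more than the seller does. Everyone sees a noisy signal of the state, and the market breaks down at a Poisson rate $\lambda$. A low price makes a sale before the breakdown more likely. It also admits buyers whose signals are weak evidence of gains from trade, and it leaves rents to buyers with better signals.

Preusser's main theorem resolves this trade-off for small $\lambda$. Below some rate $\bar\lambda>0$, a seller with commitment power \emph{waits}: she sells only to a buyer with the most favorable signal, and she exits at a date that depends on her own signal. Waiting then maximizes the expected surplus, and the seller captures all of it. The bound $\bar\lambda$ comes from a limit argument, and its value is not identified. The present paper asks what the exact bound is and what happens above it.

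Theorem~\ref{thm:surplus} describes efficient trade at every rate when signals have monotone likelihood ratios. Either the good goes to the first buyer, or each signal has a deadline after which it no longer trades. The deadlines are the unique solution of a system of first-order conditions. The surplus need not be concave in the deadlines. The key step is that it is concave in the probabilities that the market survives until the deadlines, provided these probabilities are computed in the state in which the gains from trade are zero.

Theorem~\ref{thm:range} uses this concavity to find the range of Preusser's result. Under his assumptions alone, it gives an explicit sufficient bound and an explicit necessary bound on $\lambda$. The two coincide whenever some signal is second most favorable. In that case the seller extracts the maximal surplus if and only if the following test is passed: for every type of the seller, the expected gains from trade are nonpositive given the second-best signal and given that waiting ends without a sale. Because of information rents, the seller keeps waiting on a strictly larger range of rates.

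Theorem~\ref{thm:commitment} solves the commitment problem at every rate when beliefs move in a one-dimensional family, as they always do with a binary state. The seller discloses her information, and a scalar differential equation determines her prices. There is again an exact threshold for waiting. Theorem~\ref{thm:equilibrium} shows that in these environments no equilibrium attains the commitment profit, whatever the rate.

One might hope for such thresholds in every environment. Proposition~\ref{prop:examples} shows that they do not exist. Waiting can be optimal at small and at large rates and fail in between, and for the seller this can happen even with monotone likelihood ratios. For general beliefs and rates beyond the range of Theorem~\ref{thm:range}, the paper does not identify the seller's optimal prices. It gives a tight bound on her gain over waiting (Proposition~\ref{prop:bound}).

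\paragraph*{Related literature.}
The model, the waiting strategy and the small-rate results are due to \citet{preusser}. His argument builds on the information order of \citet{lehmann} and on single-crossing methods going back to \citet{karlin}. The comparison of each state with the zero-surplus state is used here as well. The concavity in Lemma~\ref{lem:key} is what removes the need for a small rate. Its change of variables is in the spirit of the occupation measures of dynamic programming \citep{manne}, although here the probabilities of a single state serve as coordinates for all states.

The first-order conditions say that a buyer should trade when trade is desirable conditional on being pivotal, as in common-interest voting \citep{mclennan}. \citet{akkar} studies how adverse selection affects efficiency in a related sequential market with two states and no time friction.

\citet{bose06,bose08} analyze dynamic monopoly pricing with a common value and a seller who has many units. The disclosure step in Theorem~\ref{thm:commitment} is an instance of the linkage principle \citep{milgrom,ottaviani}. The ensuing control problem is handled by a verification argument of the kind familiar from exponential bandits \citep{keller}.

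\section{Model}\label{sec:model}

The model and Assumptions~\ref{as:1}--\ref{as:3} are those of \citet{preusser}, in the limit of an unbounded horizon. The three assumptions hold throughout.

\paragraph*{States and payoffs.}
The state $\omega$ has a compactly supported distribution $\mu$, and $\Omega=[\underline\omega,\bar\omega]$ is the convex hull of the support. The buyers' value $v_B$ is continuous and strictly increasing, and the seller's value $v_S$ is continuous. A trade at price $p$ gives the buyer $v_B-p$ and the seller $p-v_S$. Without trade, all payoffs are zero. Let $v=v_B-v_S$.

\begin{assumption}\label{as:1}
For some $\omega_0\in(\underline\omega,\bar\omega)$, the surplus $v$ is strictly negative below $\omega_0$ and strictly positive above $\omega_0$.
\end{assumption}

For a function $\psi$ and a measure $\nu$ on $\Omega$, write $\psi^0=\psi(\omega_0)$ and $\ip{\nu}{\psi}=\int\psi\de\nu$.

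\paragraph*{Information.}
The seller's type $y\in Y=[\underline y,\bar y]$ has a strictly positive, jointly continuous density $g(y|\omega)$. Let $\mu_y(\mathrm d\omega)=g(y|\omega)\mu(\mathrm d\omega)$ be her unnormalized posterior. Each buyer draws a signal $x$ from a finite set $X$, $|X|\ge2$, with probability $f_x(\omega)$, which is strictly positive and continuous in $\omega$. All signals and the type are independent given the state.

\begin{assumption}\label{as:2}
The density $g$ is strictly log-supermodular. For some $\bar x\in X$, the ratio $f_{\bar x}/f_x$ is strictly increasing for every $x\ne\bar x$.
\end{assumption}

Write $\phi=f_{\bar x}$. Assumption~\ref{as:2} implies that $\phi$ is strictly increasing.

\begin{assumption}\label{as:3}
$\ip{\mu_{\bar y}}{v\phi}>0$.
\end{assumption}

\paragraph*{Trade and breakdowns.}
Buyers arrive unobserved at Poisson rate one, and the market breaks down at an independent Poisson rate $\lambda>0$. (Preusser's results cover $\lambda=0$.) At each date $t$, type $y$ either withholds the good or makes an \emph{offer}, which consists of a price $p(t,y)\in[\min v_B,\max v_B]$ and a message. The message space contains $\R_+\times Y$. An arriving buyer sees only the offer and his own signal, and he accepts or leaves. A sale or a breakdown ends the game.

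\paragraph*{Expected utilities.}
Given a measurable strategy profile $\sigma$, let $\gamma_x(t,y)\in[0,1]$ be the probability that a buyer with signal $x$ who meets type $y$ at date $t$ trades. Every measurable $\gamma$ arises from some profile, since the message can report $(t,y)$. Put
\[
\Gamma_x(t,y)=\int_0^t\gamma_x(r,y)\de r,\qquad
\nu_{t,y}=e^{-\lambda t-\Gamma(t,y)\cdot f}\,\mu_y ,
\]
where $\Gamma\cdot f=\sum_x\Gamma_xf_x$. The seller's utility is
\[
V_S(\sigma)=\int_Y\int_0^\infty\sum_x\gamma_x(t,y)\ip{\nu_{t,y}}{(p(t,y)-v_S)f_x}\de t\de y .
\]
The buyers' utility $V_B(\sigma)$ has $v_B-p(t,y)$ in place of $p(t,y)-v_S$. The expected surplus is $V=V_S+V_B$. Buyers \emph{best reply} if their acceptance strategy maximizes $V_B$ when the measures $\nu_{t,y}$ are held fixed. Policies that agree almost everywhere are identified.

\paragraph*{Solution concept.}
The \emph{maximal surplus} $V^*(\lambda)$ is the supremum of $V$ over all profiles. The \emph{commitment profit} $\Pi(\lambda)$ is the supremum of $V_S$ over profiles in which buyers best reply. An \emph{equilibrium} is a profile in which buyers best reply and the seller's strategy maximizes $V_S$ given the buyers' strategy.

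\paragraph*{Benchmark: Waiting.}
For a function $\psi$ on $\Omega$, let
\[
D_\psi(t,y)=\ip{\mu_y}{v\psi e^{-\phi t}},\qquad
\bar s(y)=\min\{t\ge0: D_\phi(t,y)\le0\}.
\]
The exit time $\bar s$ is finite and continuous, and $\bar s(\bar y)>0$ \citep[Appendix A.2]{preusser}. \emph{Waiting} means that $\gamma_x(t,y)=1$ if $x=\bar x$ and $t\le\bar s(y)$, and $\gamma_x(t,y)=0$ otherwise. It generates the surplus
\[
\bar V(\lambda)=\int_Y\int_0^{\bar s(y)}e^{-\lambda t}D_\phi(t,y)\de t\de y .
\]
The seller can collect this surplus at any rate. All types send the same message and ask the expectation of $v_B$ conditional on trade. Buyers with signal $\bar x$ are then indifferent, and the others prefer to reject. Hence
\[
\bar V(\lambda)\le\Pi(\lambda)\le V^*(\lambda).
\]
Lemma 1 and Theorem 1 of \citet{preusser} state that both inequalities are equalities for all sufficiently small $\lambda$.

\section{The seller's problem with commitment power}

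This section first maximizes the surplus and then turns to the seller's profit. Proofs are in the appendices.

\subsection{Maximizing the expected surplus}

The surplus can be maximized type by type. Below, the surplus of type $y$ means its contribution to the integral over $Y$.

\begin{theorem}\label{thm:surplus}
Let $X=\{1,\dots,n\}$, let $f_x(\omega)$ be strictly log-supermodular, and let $\lambda>0$. For each $y$, exactly one vector $0\le s_2\le\dots\le s_n<\infty$ satisfies, for $k=2,\dots,n$,
\begin{equation}\label{eq:deadlines}
\ip{\mu_y}{vf_k\int_{s_k}^\infty e^{-\lambda t-\sum_{j\ge2}(t\wedge s_j)f_j}\de t}\le0,
\quad\text{with equality if }s_k>0 .
\end{equation}
Let $U^\circ(y)$ be the surplus of type $y$ when signal $1$ never trades and each signal $k\ge2$ trades exactly until $s_k$. Then
\[
V^*(\lambda)=\int_Y\max\left\{U^\circ(y),\ \frac{\ip{\mu_y}{v}}{1+\lambda}\right\}\de y ,
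\]
where the second entry is the surplus from selling to the first buyer. For each type for which the two entries differ, the efficient policy is unique.
\end{theorem}

Admitting one more buyer at date $s_k$ changes the outcome only if the market is still open then and the good would otherwise never sell. Condition \eqref{eq:deadlines} says that signal $k$ stops trading when the expected gains conditional on this event reach zero. Unless she sells to the first buyer, an efficient seller therefore becomes more selective over time.

\paragraph*{The proof idea.}
First-order conditions show that an optimal policy has ordered deadlines. The difficulty is to show that a solution of \eqref{eq:deadlines} is a global optimum. Let $z_k$ be the probability that the market is still open at $s_k$ in state $\omega_0$. The trade probability in state $\omega_0$ is affine in $z$. Lemma~\ref{lem:key} shows that the trade probability is concave in $z$ in every higher state and convex in $z$ in every lower state. Since $v$ changes sign at $\omega_0$, the expected surplus is concave in $z$, for every prior and every rate.

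\subsection{The exact range of waiting}

Now return to the general model. For a positive function $\psi$ on $\Omega$, define
\begin{equation}\label{eq:J}
J_\psi(\lambda,y)=\ip{\mu_y}{v\psi\,\frac{\lambda+\phi e^{-(\lambda+\phi)\bar s(y)}}{\lambda+\phi}},
\qquad
\ell(\psi)=\sup\Big\{\lambda>0:\max_{y\in Y}J_\psi(\lambda,y)\le0\Big\}.
\end{equation}
The fraction is the probability that waiting ends without a sale. Thus $J_{f_x}$ has the sign of the expected gains from trade given that event, the type $y$, and one additional signal $x$. Next, form an envelope of the signals other than $\bar x$:
\[
\hat f(\omega)=
\begin{cases}
\max_{x\ne\bar x}f_x(\omega)/f_x^0,&\omega\ge\omega_0,\\
\min_{x\ne\bar x}f_x(\omega)/f_x^0,&\omega\le\omega_0 .
\end{cases}
\]
The two bounds on the breakdown rate are
\[
\lambda_-=\ell(\hat f),\qquad \lambda_+=\min_{x\ne\bar x}\ell(f_x).
\]
Call $\hat x\ne\bar x$ \emph{second most favorable} if $f_{\hat x}/f_x$ is weakly increasing for all $x\ne\bar x$. Such a signal exists if there are two signals, if likelihood ratios are monotone, or if the state is binary.\footnote{In the last case, interpolate $f$ linearly between the two states. This changes no payoff.}

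\begin{theorem}\label{thm:range}
The bounds satisfy $0<\lambda_-\le\lambda_+\le\infty$, and the following hold.
\begin{enumerate}
\item At every rate, $\Pi(\lambda)=V^*(\lambda)$ if and only if $\bar V(\lambda)=V^*(\lambda)$.
\item These equalities hold if $\lambda\le\lambda_-$, and they fail if $\lambda>\lambda_+$.
\item There is $\varepsilon>0$ such that, for all $\lambda\le\lambda_-+\varepsilon$, the commitment profit is $\bar V(\lambda)$ and every commitment solution induces waiting.
\item If $\hat x$ is second most favorable, then $\lambda_-=\lambda_+=\ell(f_{\hat x})$. This threshold is infinite if and only if $\ip{\mu_{\bar y}}{vf_{\hat x}}\le0$.
\end{enumerate}
\end{theorem}

With a second most favorable signal, the largest valid bound in Preusser's Lemma 1 is therefore $\ell(f_{\hat x})$, and the endpoint is included. If this bound is finite, then just above it the seller still waits, although waiting is inefficient. The reason is that the surplus gained by admitting a second signal starts from zero at the threshold, whereas the rent conceded to $\bar x$-buyers does not.

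\subsection{The commitment profit at every rate}

Once several signals trade, the seller's rents depend on what the buyers know. The following assumption makes her problem one-dimensional. It holds automatically if the state is binary.

\begin{assumption}\label{as:4}
On $\supp\mu$, each $f_x$ and each $\log g(y|\cdot)-\log g(\bar y|\cdot)$ is an affine function of $\phi$.
\end{assumption}

Let $\mu^a=e^{-a\phi}\mu_{\bar y}$ be the belief of the highest type after waiting for time $a$. Call $a$ the \emph{age} of this belief, and put $\bar a=\bar s(\bar y)$. Under Assumption~\ref{as:4}, $\mu_y=\chi(y)\mu^{\kappa(y)}$, where $\chi>0$ and $\kappa$ are continuous, $\kappa$ is strictly decreasing, and $\kappa(\bar y)=0$.

Extend the affine formulas for the $f_x$ to all of $\Omega$, and merge signals with proportional likelihoods. Neither operation affects the attainable payoffs. The signals can then be labeled $1,\dots,n$ so that $f$ is strictly log-supermodular. Under \emph{cutoff} $k$, signals $k,\dots,n$ trade, and the rate of trade is
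\[
q_k=f_k+\dots+f_n=A_k+B_k\phi .
\]
Here $A_k\ge0$, $(A_1,B_1)=(1,0)$, $(A_n,B_n)=(0,1)$, and $B_k>0$ for $k\ge2$. Under cutoff $k$, the age grows at speed $B_k$. At a disclosed age $a$, the price, the profit flow and the rent flow of cutoff $k$ are
\[
p_k(a)=\frac{\ip{\mu^a}{v_Bf_k}}{\ip{\mu^a}{f_k}},\quad
R_k(a)=\ip{\mu^a}{(p_k(a)-v_S)q_k},\quad
\rho_k(a)=\ip{\mu^a}{vq_k}-R_k(a).
\]
Define
\[
F(a)=\max\Big\{\frac{R_1(a)}{1+\lambda},\,0\Big\},\qquad
H(a,u)=\max_{k\ge2}\frac{R_k(a)-(\lambda+A_k)u}{B_k}.
\]
For $b\in[0,\bar a]$, let $w_b$ be the unique solution on $[0,b]$ of
\[
w_b'(a)=-H(a,w_b(a)),\qquad w_b(b)=F(b).
\]
Finally, let $w(a)=\max_{b\in[a,\bar a]}w_b(a)$ for $a\le\bar a$, and let $w(a)=0$ for $a>\bar a$.

\begin{theorem}\label{thm:commitment}
Let Assumption~\ref{as:4} hold.
\begin{enumerate}
\item For every $\lambda>0$,
\[
\Pi(\lambda)=\int_Y\chi(y)\,w(\kappa(y))\de y .
\]
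The seller attains this profit by disclosing her type and the date and pricing as follows. While $w(a)>F(a)$, she posts $p_k(a)$ for a cutoff $k$ that attains $H(a,w(a))$. At the first age with $w(a)=F(a)$, she posts $p_1(a)$ forever if $a<\bar a$, and she exits otherwise.
\item $\Pi(\lambda)=\bar V(\lambda)$ if and only if, for all $k<n$ and $a\in[0,\bar a]$,
\begin{equation}\label{eq:sellerthreshold}
\ip{\mu^a}{v\,(q_k-\phi)\,\frac{\lambda+\phi e^{-(\lambda+\phi)(\bar a-a)}}{\lambda+\phi}}\le\rho_k(a).
\end{equation}
There is $\lambda_C\in(0,\infty]$ such that this condition holds exactly for $\lambda\le\lambda_C$, and $\lambda_C>\lambda_+$ if $\lambda_+$ is finite. With a binary state, it suffices to check $a=0$.
\end{enumerate}
\end{theorem}

The breakdown rate affects the prices and whether the seller ends by selling to all buyers. It does not affect the belief at which she exits.

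\subsection{General environments}

Without further assumptions, the loss from waiting has a simple bound.

\begin{proposition}\label{prop:bound}
For every $\lambda>0$,
\[
\Pi(\lambda)\le V^*(\lambda)\le\frac{\lambda+\phi^0}{\phi^0(1+\lambda)}\,\bar V(\lambda).
\]
For given $\lambda$ and $\phi^0$, the factor cannot be lowered, even as a bound on $\Pi(\lambda)$.
\end{proposition}

However, the hypotheses behind the two exact thresholds cannot simply be dropped.

\begin{proposition}\label{prop:examples}
There are environments with three states and three signals that have the following properties.
\begin{enumerate}
\item In the first, $\bar V=\Pi=V^*$ at all small and all large rates, but $\bar V<\Pi$ at $\lambda=1/10$.
\item In the second, $f$ is strictly log-supermodular and $\bar V=\Pi$ at all small and all large rates, but $\bar V<\Pi$ at $\lambda=1/100$.
\end{enumerate}
\end{proposition}

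In both examples, admitting another signal briefly is a loss, but admitting it for long enough moves beliefs to where it is a gain. A very patient seller prefers the better evidence that waiting provides. A very impatient seller does not expect to reach the gain.

\section{Equilibria}

Theorem 2 of \citet{preusser} shows that commitment has strictly positive value at small rates, in the sense that no equilibrium attains the commitment profit. The preceding results extend this conclusion.

\begin{theorem}\label{thm:equilibrium}
Suppose that $\lambda\le\lambda_-+\varepsilon$, with $\varepsilon$ as in Theorem~\ref{thm:range}, or that Assumption~\ref{as:4} holds and $\lambda>0$ is arbitrary. Then no equilibrium gives the seller $\Pi(\lambda)$.
\end{theorem}

In equilibrium, two offers that attract the same buyers must carry the same price. If the commitment solution ends in exit, Preusser's argument applies: that price tempts the seller to stay too long. At high rates the commitment solution may instead end with a sale to all buyers. The seller is then tempted to postpone this sale, because buyers do not see the delay and so do not lower what they are willing to pay.

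\appendix
\numberwithin{equation}{section}

\section{Proofs: commitment}

\subsection{A single-crossing lemma}

Off $\omega_0$ we have $v(\phi-\phi^0)>0$, and $\mu$ has mass on both sides of $\omega_0$. Hence, for every positive continuous $\psi$,
\begin{equation}\label{eq:F}
t\mapsto e^{\phi^0t}D_\psi(t,y)\quad\text{is strictly decreasing.}
\end{equation}

\begin{lemma}\label{lem:sc}
Let $\psi$ be positive and continuous, with $v\psi/\psi^0<v\phi/\phi^0$ off $\omega_0$. Then $D_\psi(\bar s(y),y)<0$. Moreover, for $a\in[0,\bar s(y)]$ and $\rho\ge0$, if
\[
\int_0^\infty\lambda e^{-\lambda t}D_\psi\big((a+t)\wedge\bar s(y),y\big)\de t\le\rho
\]
holds at some rate $\lambda$, then it holds at every smaller positive rate.
\end{lemma}

\begin{proof}
We have $D_\psi(\bar s(y),y)<(\psi^0/\phi^0)D_\phi(\bar s(y),y)\le0$. Put $d(t)=D_\psi((a+t)\wedge\bar s(y),y)-\rho$. By \eqref{eq:F}, there is a finite $t_0\ge0$ such that $d>0$ on $[0,t_0)$ and $d<0$ on $(t_0,\infty)$. Thus $\int_0^\infty e^{-\lambda(t-t_0)}d(t)\de t$ is increasing in $\lambda$.
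\end{proof}

For $a=0$, the integral in the lemma is $J_\psi(\lambda,y)$. The lemma applies to $\hat f$, to each $f_x$ with $x\ne\bar x$, and to sums of such $f_x$.

\subsection{A concave reformulation}

Fix $\lambda>0$ and $y$. In this subsection, $f_1,\dots,f_n$ are positive continuous functions on $\Omega$ that need not sum to one. Let $q_k=f_k+\dots+f_n$. Call the system \emph{ranked} if, off $\omega_0$,
\begin{equation}\label{eq:ranked}
vf_k/f_k^0\ \text{ is strictly increasing in }k,\qquad\text{and}\qquad v(q_1-q_1^0)\ge0 .
\end{equation}
Call it \emph{strictly ranked} if the last inequality is strict. Since $q_k/q_k^0$ is a weighted average of the $f_j/f_j^0$ with $j\ge k$, in a ranked system
\begin{equation}\label{eq:qrank}
vq_k/q_k^0\ \text{ is strictly increasing in }k,\qquad\text{and}\qquad v(q_k-q_k^0)>0\ \text{ for }k\ge2,
\end{equation}
again off $\omega_0$. For a measurable policy $\gamma\colon\R_+\to[0,1]^n$ with integral $\Gamma$, define
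\[
h_t=\int_t^\infty\lambda e^{-\lambda r-\Gamma(r)\cdot f}\de r,\qquad
U(\gamma)=\ip{\mu_y}{v(1-h_0)},\qquad
S_k(t)=\ip{\mu_y}{vf_kh_t}.
\]
Since $1-h_0$ is the probability of trade, $U$ is the surplus. A \emph{deadline policy} has $\gamma_k(t)=\mathbf 1_{t<s_k}$ with $0\le s_1\le\dots\le s_n\le\infty$.

\begin{lemma}\label{lem:key}
Let the system be ranked, and strictly ranked if $n=1$.
\begin{enumerate}
\item $U$ has a maximizer. Every maximizer is a deadline policy whose deadlines are all finite or all infinite.
\item A deadline policy with finite deadlines maximizes $U$ if and only if, for all $k$, $S_k(s_k)\le0$, with equality if $s_k>0$.
\item If the system is strictly ranked, the maximizer is unique and has finite deadlines.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof has five steps.

\step{1}{Existence and first-order conditions.}
The set of policies is compact and metrizable in the weak$^*$ topology of $L^\infty$, and weak$^*$ convergence implies pointwise convergence of $\Gamma$. By dominated convergence, $U$ is jointly continuous in $(\gamma,\lambda,y)$, and the $S_k$ converge uniformly in $t$ when $(\gamma,\lambda,y)$ converges. In particular, a maximizer exists. By Fubini's theorem, the derivative of $U$ in a bounded direction $\Delta$ is $\int_0^\infty\sum_k\Delta_k(t)S_k(t)\de t$. Hence, at a maximizer and for almost all $t$,
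\begin{equation}\label{eq:foc}
S_k(t)>0\ \Rightarrow\ \gamma_k(t)=1,\qquad S_k(t)<0\ \Rightarrow\ \gamma_k(t)=0 .
\end{equation}
By \eqref{eq:ranked}, $S_k(t)/f_k^0$ is strictly increasing in $k$. So a maximizer has $\gamma_1\le\dots\le\gamma_n$.

\step{2}{For any policy with $\gamma_1\le\dots\le\gamma_n$, the ratio $S_k(t)/h_t^0$ is weakly decreasing in $t$.}
Let $L_r=e^{-\Gamma(r)\cdot(f-f^0)}$ and $E_k(r)=\ip{\mu_y}{vf_kL_r}$. With $\gamma_0=0$, for almost all $r$,
\begin{equation}\label{eq:Eprime}
E_k'(r)=-\sum_j\big(\gamma_j(r)-\gamma_{j-1}(r)\big)\ip{\mu_y}{v(q_j-q_j^0)f_kL_r}\le0 .
\end{equation}
The ratio $S_k(t)/h_t^0$ is the average of $E_k$ over $[t,\infty)$ with weights $\lambda e^{-\lambda r-\Gamma(r)\cdot f^0}$. It is therefore weakly decreasing. If it takes the same value at two dates $t<t'$, then $E_k$ is constant on $[t,\infty)$.

\step{3}{Maximizers are deadline policies.}
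If $S_k$ has at most one zero, Step 2 and \eqref{eq:foc} give a deadline for $k$. Otherwise, let $t$ be its first zero. Then $S_k>0$ before $t$, while $E_k$ is constant and $S_k=0$ after $t$. By \eqref{eq:qrank} and \eqref{eq:Eprime}, $\gamma_1=\dots=\gamma_n$ after $t$, and this common value is zero if the system is strictly ranked. If $n\ge2$, then either $k<n$, so that $S_n>0$ after $t$ and the common value is one, or $k=n$, so that $S_1<0$ after $t$ and the common value is zero. In each case $\gamma_k$ has a deadline.

Suppose $s_n=\infty$, and suppose that $s_1<\infty$ or that the system is strictly ranked. From some date on, the rate of trade is then a fixed $q_k$ with $v(q_k-q_k^0)>0$ off $\omega_0$. Thus $L_r$ tends to $0$ above $\omega_0$ and to $\infty$ below $\omega_0$. It follows that $E_n(r)\to-\infty$, so $S_n$ is eventually negative. This contradicts \eqref{eq:foc}, and proves (1) and the finiteness claim in (3).

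\step{4}{Concavity.}
For finite deadlines, put $s_0=0$, $c_{n+1}=0$, and
\[
c_k=\frac{q_k}{\lambda+q_k},\qquad
Z_k=\exp\Big(-\sum_{j\le k}(\lambda+q_j)(s_j-s_{j-1})\Big),\qquad Z_0=1 .
\]
The probability of trade is
\[
\pi=\sum_{k=1}^nc_k(Z_{k-1}-Z_k)=c_1-\sum_{k=1}^n(c_k-c_{k+1})Z_k .
\]
Let $z_k=Z_k(\omega_0)$. The map $s\mapsto z$ is a smooth bijection, with smooth inverse, from the finite ordered deadlines onto the convex set $\{1=z_0\ge z_1\ge\dots\ge z_n>0\}$. In these coordinates,
\[
Z_k=\prod_{j\le k}\Big(\frac{z_j}{z_{j-1}}\Big)^{r_j},\qquad r_j=\frac{\lambda+q_j}{\lambda+q_j^0}.
\]
Fix $\omega\ne\omega_0$ and differentiate along the line $z_j(1+\eta u_j)$ at $\eta=0$, where $u_0=0$. Put $d_j=u_j-u_{j-1}$. Then
\[
(\log Z_k)'=\sum_{j\le k}r_jd_j,\qquad
(\log Z_k)''=-\sum_{j\le k}r_j(u_j^2-u_{j-1}^2)=-\sum_{i,j\le k}r_{i\vee j}\,d_id_j .
\]
Consequently $Z_k''=Z_k\sum_{i,j\le k}r_{i\vee j}(r_{i\wedge j}-1)d_id_j$. Define
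\[
\Theta_j=\sum_{k\ge j}(c_k-c_{k+1})Z_k>0,\qquad
\xi_j=r_j\Theta_jd_j,\qquad
b_j=\frac{r_j-1}{r_j\Theta_j},\qquad b_0=0 .
\]
Summing over $k$ gives
\begin{equation}\label{eq:sos}
-v\pi''=\sum_{i,j}vb_{i\wedge j}\,\xi_i\xi_j=\sum_{l=1}^n(vb_l-vb_{l-1})\Big(\sum_{j\ge l}\xi_j\Big)^2 .
\end{equation}
It remains to sign the coefficients. Since $(r_j-1)/r_j=(1-q_j^0/q_j)c_j$,
\[
vb_j=v\Big(1-\frac{q_j^0}{q_j}\Big)\cdot\frac{c_j}{\Theta_j}.
\]
The first factor is nonnegative and strictly increasing in $j$, by \eqref{eq:ranked} and \eqref{eq:qrank}. The second factor is positive and weakly increasing in $j$, because $\Theta_j/c_j$ is the average of $Z_j\ge\dots\ge Z_n$ with the weights $c_k-c_{k+1}$. Hence \eqref{eq:sos} is nonnegative, and $U=\ip{\mu_y}{v\pi}$ is concave in $z$. If the system is strictly ranked, every coefficient in \eqref{eq:sos} is positive and $U$ is strictly concave. This proves the uniqueness in (3).

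\step{5}{Proof of (2).}
As a function of $s\in\R_+^n$, the surplus is continuously differentiable, with $\partial U/\partial s_k=S_k(s_k)$. So the conditions in (2) are necessary. Conversely, they imply that the derivative of $U$ is nonpositive along every feasible segment in the coordinates $z$. By Step 4, the policy is optimal among those with finite ordered deadlines. The policy with infinite deadlines is a limit of such policies. By (1), the policy is optimal among all policies.
\end{proof}

The system consisting of $\phi$ alone is strictly ranked. Thus waiting is the unique optimum among policies that trade only with $\bar x$.

\subsection{Proof of Theorem~\ref{thm:surplus}}

The system $f_1,\dots,f_n$ is ranked, since $q_1=1$. By \eqref{eq:qrank}, the subsystem $f_2,\dots,f_n$ is strictly ranked. Lemma~\ref{lem:key} shows that \eqref{eq:deadlines} has exactly one ordered solution, and that this solution is the unique optimum among policies with $\gamma_1=0$.

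By the same lemma, a maximizer for the full system either sells to the first buyer, which yields $U^1=\ip{\mu_y}{v}/(1+\lambda)$, or has finite deadlines. In the latter case beliefs do not move before $s_1$, so the surplus is at most
\[
\big(1-e^{-(1+\lambda)s_1}\big)U^1+e^{-(1+\lambda)s_1}U^\circ(y).
\]
This is at most $\max\{U^1,U^\circ(y)\}$, and strictly less if $s_1>0$ and $U^1\ne U^\circ(y)$. Finally, the unique maximizer of the subsystem is weak$^*$ continuous in $y$, by Step 1 and compactness. Hence the deadlines are continuous in $y$, and the optimal policies form a measurable profile. \qed

\subsection{The buyers' rents}\label{app:rents}

Fix a profile. Let $N$ be the finite measure with density $\nu_{t,y}(\Omega)$ on the set of $(t,y)$ at which an offer is made. Before seeing his signal, a buyer who receives offer $o$ holds the belief $\nu^o$ obtained by averaging the normalized measures $\nu_{t,y}$ under a regular conditional distribution of $N$ given $o$. This belief is equivalent to $\mu$.

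For a measure $\nu$, let $P_x(\nu)=\ip{\nu}{v_Bf_x}/\ip{\nu}{f_x}$. Buyers best reply if and only if, at almost every offer, signal $x$ accepts when $p<P_x(\nu^o)$ and rejects when $p>P_x(\nu^o)$. So if $x$ accepts with positive probability, the payoff accruing to another signal $x'$ is at least
\begin{equation}\label{eq:rent}
\ip{\nu}{(v_B-P_x(\nu))f_{x'}}=\frac{1}{2\ip{\nu}{f_x}}\iint K_{x,x'}\de\nu\de\nu
\end{equation}
at $\nu=\nu^o$, where
\[
K_{x,x'}(\omega,\omega')=\big(v_B(\omega)-v_B(\omega')\big)\big(f_{x'}(\omega)f_x(\omega')-f_{x'}(\omega')f_x(\omega)\big).
\]
Define $\hat\gamma=\sum_{x\ne\bar x}\gamma_xf_x^0/(1-\phi^0)\in[0,1]$.

\begin{lemma}\label{lem:rent}
There is $c>0$ such that, at every rate and in every profile in which buyers best reply,
\[
V_B\ge c\int_Y\int_0^\infty e^{-(1+\lambda)t}\,\hat\gamma(t,y)\de t\de y .
\]
\end{lemma}

\begin{proof}
Let $I_-$ and $I_+$ be the lowest and highest thirds of $\Omega$. Both have positive $\mu$-measure. Every state is at distance at least $(\bar\omega-\underline\omega)/6$ from one of them. For $x\ne\bar x$, the kernel $K_{x,\bar x}$ is continuous, nonnegative, and positive off the diagonal. Hence, for $x'=\bar x$, \eqref{eq:rent} is at least $c'\min\{\nu(I_-),\nu(I_+)\}$, with $c'>0$ independent of $\nu$ and $x$.

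This bound applies at almost every offer with $\hat\gamma>0$, and every other signal earns a nonnegative payoff. The minimum is concave and homogeneous in $\nu$, so
\[
V_B\ge c'\int_Y\int_0^\infty\hat\gamma(t,y)\min\{\nu_{t,y}(I_-),\nu_{t,y}(I_+)\}\de t\de y .
\]
To conclude, use $\nu_{t,y}(I_\pm)\ge e^{-(1+\lambda)t}\mu(I_\pm)\min g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}

\paragraph*{The bounds and part (4).}
The function $J_{\hat f}$ extends continuously to $\lambda=0$, where it equals $D_{\hat f}(\bar s(y),y)<0$. Since $Y$ is compact, $\lambda_->0$. By Lemma~\ref{lem:sc} and continuity, $J_{\hat f}(\lambda,y)\le0$ for all $y$ and all $\lambda\le\lambda_-$. Moreover,
\begin{equation}\label{eq:envelope}
v\hat f=\max_{x\ne\bar x}vf_x/f_x^0 ,
\end{equation}
which gives $\lambda_-\le\lambda_+$. If $\hat x$ is second most favorable, then $\hat f=f_{\hat x}/f_{\hat x}^0$, so the bounds coincide.

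If $\ip{\mu_{\bar y}}{vf_{\hat x}}\le0$, then $D_{f_{\hat x}}(0,y)\le0$ for all $y$, by log-supermodularity of $g$. By \eqref{eq:F}, $J_{f_{\hat x}}\le0$ at every rate. Otherwise, $J_{f_{\hat x}}(\lambda,\bar y)$ tends to $\ip{\mu_{\bar y}}{vf_{\hat x}}>0$ as $\lambda\to\infty$, and the threshold is finite.

\paragraph*{Part (1).}
If $\bar V=V^*$, then $\Pi=V^*$, because $\bar V\le\Pi\le V^*$. Conversely, let $\Pi=V^*$, and take profiles $\sigma^j$ with best-replying buyers and $V_S(\sigma^j)\to V^*$. Then $V_B(\sigma^j)\to0$ and $V(\sigma^j)\to V^*$. Lemma~\ref{lem:rent} and $\hat\gamma^j\le1$ imply
\[
\int_Y\int_0^\infty e^{-\lambda t}\hat\gamma^j(t,y)\de t\de y\to0 .
\]
Setting $\gamma_x=0$ for all $x\ne\bar x$ changes a type's trade probability by at most $\int_0^\infty e^{-\lambda t}\sum_{x\ne\bar x}\gamma_x\de t$ in each state. After this change the surplus is at most $\bar V$. Hence $V(\sigma^j)\le\bar V+o(1)$, and $V^*=\bar V$.

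\paragraph*{Part (2).}
Consider the auxiliary system
\[
f_1=(1-\phi^0)\hat f,\qquad f_2=\phi .
\]
It is ranked. The first condition in \eqref{eq:ranked} follows from Assumption~\ref{as:2}. For the second, \eqref{eq:envelope} gives $v(f_1+f_2)\ge v\sum_{x\in X}f_x=v$, and $q_1^0=1$.

Given a policy in the original model, use the policy $(\hat\gamma,\gamma_{\bar x})$ in the auxiliary system. By \eqref{eq:envelope}, this weakly raises the rate of trade above $\omega_0$ and weakly lowers it below $\omega_0$. So it weakly raises the surplus. In the auxiliary system, waiting has the deadlines $(0,\bar s(y))$, and
\[
S_1(0)=(1-\phi^0)J_{\hat f}(\lambda,y),\qquad
S_2(\bar s(y))=e^{-\lambda\bar s(y)}D_\phi(\bar s(y),y).
\]
For $\lambda\le\lambda_-$, Lemma~\ref{lem:key}(2) shows that waiting is optimal there for every type. Hence $V^*=\bar V$.

If $\lambda>\lambda_+$, then $J_{f_x}(\lambda,y)>0$ for some $x\ne\bar x$ and a set of types of positive measure. Let these types wait and, in addition, trade with signal $x$ until date $\eta$. The derivative of a type's surplus at $\eta=0$ is $J_{f_x}(\lambda,y)$. Thus $V^*>\bar V$.

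\paragraph*{Part (3).}
In the auxiliary system, define
\[
W(\gamma)=U(\gamma)-c\int_0^\infty e^{-(1+\lambda)t}\gamma_1(t)\de t .
\]
By part (2) and Lemma~\ref{lem:rent}, $V_S\le\int_YW(\hat\gamma,\gamma_{\bar x})\de y$ whenever buyers best reply. It suffices to show that waiting is the unique maximizer of $W$ for all $y$ and all $\lambda\le\lambda_-+\varepsilon$. A maximizer exists by Step 1 of Lemma~\ref{lem:key}, and a maximizer with $\gamma_1=0$ must be waiting. For $\lambda\le\lambda_-$, waiting maximizes $U$, so every maximizer of $W$ has $\gamma_1=0$.

Suppose that $\lambda_-<\infty$ and that no $\varepsilon$ works. Then there are $\lambda_j\downarrow\lambda_-$, types $y_j$, and maximizers $\gamma^j$ with $\gamma_1^j\ne0$. Along a subsequence, $y_j\to y$ and $\gamma^j$ converges. By continuity the limit maximizes $W$ at $(\lambda_-,y)$, so it is waiting. Its function $S_1$ satisfies $S_1(0)\le0$, hence $S_1\le0$ everywhere by Step 2 of Lemma~\ref{lem:key}. Also $S_1(\bar s(y))<0$, by Lemma~\ref{lem:sc}. Since $S_1^j\to S_1$ uniformly, for large $j$
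\[
S_1^j(t)<ce^{-(1+\lambda_j)t}\ \text{ on }[0,\bar s(y)],\qquad S_1^j(\bar s(y))<0 .
\]
The first-order conditions for $W$ allow $\gamma_1^j(t)>0$ only if $S_1^j(t)\ge ce^{-(1+\lambda_j)t}$. In that case $S_2^j(t)>0$, so $\gamma_2^j(t)=1$. Thus $\gamma_1^j\le\gamma_2^j$, and Step 2 gives $S_1^j<0$ on $[\bar s(y),\infty)$. It follows that $\gamma_1^j=0$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:commitment}}\label{app:commitment}

By \eqref{eq:rent}, $\rho_k>0$ for $k<n$, and $\rho_n=0$. Also
\[
R_k(a)\le\ip{\mu^a}{vq_k}\le(q_k^0/\phi^0)D_\phi(a,\bar y).
\]
So $R_k(a)\le0$ for $a\ge\bar a$, and the inequality is strict unless $k=n$ and $a=\bar a$.

\step{1}{Disclosure is optimal.}
Let buyers best reply. The value $P_k(\nu^o)$ is strictly increasing in $k$. Hence, almost everywhere, $\theta_k=\gamma_k-\gamma_{k-1}\ge0$, where $\gamma_0=0$, and $\theta_k>0$ implies $p\le P_k(\nu^o)$. The rate of trade is $\sum_k\theta_kq_k$. Therefore $\nu_{t,y}=\chi(y)\,\delta\,\mu^a$, where
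\[
a=a(t,y)=\kappa(y)+\int_0^t\sum_k\theta_kB_k,\qquad
\delta=\delta(t,y)=\exp\Big(-\lambda t-\int_0^t\sum_k\theta_kA_k\Big).
\]
In particular, $\nu^o=\int\mu^a\zeta(\mathrm da)$ for some measure $\zeta$.

The belief proportional to $f_k\mu^a$ falls in the likelihood-ratio order as $a$ grows. The price $p_k(a)$ is the expectation of $v_B$ under this belief, and $\ip{\mu^a}{q_k}/\ip{\mu^a}{f_k}$ is the expectation of the increasing function $q_k/f_k$. Both decrease in $a$, the first strictly and the second strictly if $k<n$. Chebyshev's covariance inequality, with weights $\ip{\mu^a}{f_k}\zeta(\mathrm da)$, gives
\begin{equation}\label{eq:cheb}
P_k(\nu^o)\ip{\nu^o}{q_k}\le\int p_k(a)\ip{\mu^a}{q_k}\zeta(\mathrm da).
\end{equation}
For $k<n$, the inequality is strict unless $\zeta$ is a point mass. Multiplying by $\theta_k$, summing over $k$ and integrating over offers, we obtain
\begin{equation}\label{eq:disclosure}
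V_S\le\int_Y\chi(y)\int_0^\infty\delta\sum_k\theta_kR_k(a)\de t\de y .
\end{equation}
Any measurable choice of one cutoff, or of no offer, at each $(t,y)$ achieves equality when the seller discloses $(t,y)$ and posts $p_k(a)$.

\step{2}{Properties of $w$.}
Extend $w_b$ by $F$ to the right of $b$. Since $F=0$ on $[\bar a,\infty)$, we have $w=\max_{b\in[0,\bar a]}w_b$ on $\R_+$. The family $(w_b)$ is continuous in $b$ and uniformly Lipschitz in $a$. So the maximum is attained, $w$ is bounded and Lipschitz, and $w\ge F$.

Let $a\in(0,\bar a)$ be a point where $w$ is differentiable, and choose $b\ge a$ with $w(a)=w_b(a)$. Since $w\ge w_b$ to the left of $a$, we get $w'(a)\le-H(a,w(a))$. If $w(a)>F(a)$, then $b>a$ and $w=w_b$ on $[a,b]$. Indeed, a solution of the differential equation that exceeded $w_b$ at a point of $[a,b]$ would also exceed it at $a$. In this case $w'(a)=-H(a,w(a))$.

On the null set where $w$ is not differentiable, define $w'(a)=-H(a,w(a))$. For a Lipschitz function $u$, put
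\[
\mathcal A_ku=R_k-(\lambda+A_k)u+B_ku' .
\]
Then $\mathcal A_kw\le0$ for all $k$ at all positive ages, where the case $k=1$ is the inequality $w\ge R_1/(1+\lambda)$. Where $w>F$, equality holds for each $k$ that attains $H$.

\step{3}{Verification.}
Let $u$ be bounded and Lipschitz. Since $a$ is increasing and Lipschitz in $t$, integrating the derivative of $\delta u(a)$ gives
\begin{equation}\label{eq:verify}
\int_0^\infty\delta\sum_k\theta_kR_k(a)\de t
=u(\kappa(y))+\int_0^\infty\delta\Big[\sum_k\theta_k\mathcal A_ku(a)-\Big(1-\sum_k\theta_k\Big)\lambda u(a)\Big]\de t .
\end{equation}
For $u=w$ the bracket is nonpositive. With \eqref{eq:disclosure}, this gives $\Pi\le\int_Y\chi\,w(\kappa)\de y$. Applied to waiting, \eqref{eq:verify} also gives $w\ge\bar w$, where
\[
\bar w(a)=\int_a^{\bar a}e^{-\lambda(r-a)}R_n(r)\de r>0\quad\text{for }a<\bar a,
\]
and $\bar w=0$ on $[\bar a,\infty)$.

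Let $k(a)$ be the smallest cutoff that attains $H(a,w(a))$. This is a Borel function. The equation $t=\int_{\kappa(y)}^a\de r/B_{k(r)}$ defines the age as a continuous function of $(t,y)$ until it reaches the closed set $\{w=F\}$. So the policy in the theorem is well defined and measurable. If it stops at an age $a<\bar a$, then $F(a)=w(a)>0$, so $\mathcal A_1w(a)=0$. The bracket in \eqref{eq:verify} therefore vanishes along this policy. This proves (1).

\step{4}{The threshold.}
For $a\le\bar a$, let $\bar h_a$ be the fraction in \eqref{eq:sellerthreshold}. Then $\bar w(a)=\ip{\mu^a}{v(1-\bar h_a)}$. Since $D_\phi(\bar a,\bar y)=0$, differentiation gives $\bar w'(a)=-\ip{\mu^a}{v\phi(1-\bar h_a)}$. Thus
\[
\mathcal A_k\bar w(a)=\ip{\mu^a}{vq_k}-\rho_k(a)-\ip{\mu^a}{v(\lambda+q_k)(1-\bar h_a)} .
\]
The definition of $\bar w$ gives $\mathcal A_n\bar w=0$. Subtracting this equation,
\[
\mathcal A_k\bar w(a)=\ip{\mu^a}{v(q_k-\phi)\bar h_a}-\rho_k(a).
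\]
If \eqref{eq:sellerthreshold} holds, then \eqref{eq:verify} with $u=\bar w$ yields $\Pi\le\int_Y\chi\,\bar w(\kappa)\de y=\bar V$. If it fails, then $\mathcal A_k\bar w>0$ on an interval inside $(0,\bar a)$. Types near $\bar y$ can use cutoff $k$ briefly on that interval and wait otherwise. By \eqref{eq:verify}, this is a strict gain.

The left side of \eqref{eq:sellerthreshold} equals
\begin{equation}\label{eq:lhs}
\int_0^\infty\lambda e^{-\lambda t}D_{q_k-\phi}\big((a+t)\wedge\bar a,\bar y\big)\de t .
\end{equation}
Lemma~\ref{lem:sc} and continuity give the threshold $\lambda_C$. Signal $n-1$ is second most favorable, so Theorem~\ref{thm:range} gives $\lambda_C\ge\lambda_++\varepsilon$.

Finally, let the state be binary, and multiply both sides of \eqref{eq:sellerthreshold} by $e^{a\phi(\bar\omega)}$. By \eqref{eq:rent}, the right side becomes a positive constant times $\mu^a(\{\underline\omega\})/\ip{\mu^a}{f_k}$, which increases in $a$. On the left side, consider the integrand of \eqref{eq:lhs} for fixed $t$. While $a+t\le\bar a$, the positive term from $\bar\omega$ is constant in $a$ and the negative term from $\underline\omega$ grows in absolute value. Afterwards, the integrand is a negative constant times $e^{a\phi(\bar\omega)}$. So the left side decreases in $a$, and the condition at $a=0$ implies the others. \qed

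\section{Proofs: equilibria}

\subsection{Proof of Theorem~\ref{thm:equilibrium}}

In equilibrium, almost all offers that induce a given nonzero vector of acceptance probabilities carry the same price. Otherwise, the seller could replace the cheaper ones by a more expensive one and leave trade unchanged. Now suppose that an equilibrium attains $\Pi(\lambda)$.

\paragraph*{The case $\lambda\le\lambda_-+\varepsilon$.}
This is Preusser's argument, combined with Theorem~\ref{thm:range}(3). The equilibrium induces waiting and leaves the buyers no rent. Its single price $p^*$ is therefore a weighted average of $P_{\bar x}(e^{-\phi t}\mu_y)$ over the pairs with $t<\bar s(y)$. This value is strictly decreasing in $t$. So, for a set of types of positive measure with $\bar s(y)>0$, we have $p^*>P_{\bar x}(e^{-\phi\bar s(y)}\mu_y)$. For these types,
\[
\ip{\mu_y}{(p^*-v_S)\phi e^{-\phi\bar s(y)}}>D_\phi(\bar s(y),y)=0 .
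\]
They gain by keeping the offer open slightly longer, a contradiction.

\paragraph*{The case of Assumption~\ref{as:4}.}
All inequalities in Steps 1 and 3 of Appendix~\ref{app:commitment} must bind. The following statements hold up to null sets. By Step 1, $\theta_k>0$ implies $p=P_k(\nu^o)$, so each offer has at most one $k$ with $\theta_k>0$. By \eqref{eq:cheb}, if this $k$ is below $n$, the offer reveals the age and $p=p_k(a)$. By Step 3, $\sum_k\theta_k=1$ at ages below $\bar a$, and there is no trade at other ages.

Each cutoff has a single price, and $p_k$ is strictly decreasing. So each cutoff $k<n$ is used at one age at most. The age moves under the cutoffs $k\ge2$, so the cutoffs $2,\dots,n-1$ are not used. Cutoff $1$ is used, if at all, at one age $b<\bar a$. Since $\kappa$ is injective, almost every type with $\kappa(y)<\bar a$ starts with cutoff $n$. The price $p^*$ of that cutoff is a weighted average of $p_n(a)$ over the ages at which it is used.

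Suppose a positive measure of these types reach age $\bar a$. Since $p^*>p_n(\bar a)$ and $R_n(\bar a)=0$, they gain by keeping the offer open slightly longer.

Otherwise, almost all of them use cutoff $n$ until age $b$ and cutoff $1$ forever after. Then $p^*>p_n(b)$. Equality in \eqref{eq:verify} gives $w(b)=F(b)>0$, and $w'=\lambda w-R_n$ to the left of $b$. Since $w\ge F$ and $F$ is smooth near $b$,
\[
F'(b)\ge\lambda F(b)-R_n(b).
\]
Let the seller, on reaching age $b$, offer $p^*$ for a further time $\eta$ and only then make the equilibrium offer with price $p_1(b)$. Because $p_1(b)\ge p_1(b+\eta)$, her continuation payoff for small $\eta$ is at least
\[
G(\eta)=\int_0^\eta e^{-\lambda r}\ip{\mu^{b+r}}{(p^*-v_S)\phi}\de r+e^{-\lambda\eta}F(b+\eta).
\]
Her equilibrium continuation payoff is $G(0)$, and $G'(0)>R_n(b)-\lambda F(b)+F'(b)\ge0$. The deviation is profitable, a contradiction. \qed

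\section{Proofs: general environments}

\subsection{Proof of Proposition~\ref{prop:bound}}

Fix a type, a policy and a date $t$. Let $\xi=\Gamma(t)\cdot f^0/\phi^0$, so that $\xi\le t/\phi^0$. Assumption~\ref{as:2} gives $v\,\Gamma(t)\cdot f\le v\xi\phi$. With $D_\phi^+=\max\{D_\phi,0\}$, it follows that
\[
\ip{\mu_y}{v\big(1-e^{-\Gamma(t)\cdot f}\big)}\le\int_0^\xi D_\phi(r,y)\de r\le\int_0^{t/\phi^0}D_\phi^+(r,y)\de r .
\]
Integrating against $\lambda e^{-\lambda t}\de t\de y$ gives $V^*(\lambda)\le\bar V(\lambda\phi^0)$.

Next, $(\lambda+\phi^0)\bar V(\lambda)$ is the expectation of $\int_Ye^{\phi^0\tau}D_\phi^+(\tau,y)\de y$ for an exponential time $\tau$ with rate $\lambda+\phi^0$. By \eqref{eq:F}, it is increasing in $\lambda$. Comparing the rates $\lambda\phi^0$ and $\lambda$ proves the bound.

For tightness, take two states and two signals, with $\mu(\{\bar\omega\})=1-\eta$ and $\phi(\omega)=\phi^0+\eta(\omega-\omega_0)$. Hold $v_B$, $v_S$ and $g$ fixed, and let $\eta\to0$. Then $\bar V\le v(\bar\omega)\phi^0/(\lambda+\phi^0)+o(1)$. Selling to the first buyer at the price $\min_xP_x(\mu)$ yields $v(\bar\omega)/(1+\lambda)+o(1)$. \qed

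\subsection{Proof of Proposition~\ref{prop:examples}}

In both examples, $\supp\mu=\{1,2,3\}$. Functions are listed by their values at these states and interpolated linearly, which preserves monotonicity of ratios. The prior is not normalized. Let $Y=[0,1]$ and $g(y|\omega)\propto e^{\eta y\omega}$, where $\eta>0$ is small, so that $g\to1$ uniformly as $\eta\to0$. The probability $\phi$ is proportional to $\eta$. Hence $\bar V(\lambda)\to0$ as $\eta\to0$, for each fixed $\lambda$. Small rates are covered by Theorem~\ref{thm:range}. The next lemma covers large rates.

\begin{lemma}\label{lem:large}
Let $(u_x)_{x\in X}$ be functions of the state with $u_{\bar x}=v\phi$. Suppose that $u_x(1)<0$ and $\ip{\mu_y}{u_xe^{-\phi s}}<0$ for all $x\ne\bar x$, $s\ge0$ and $y$. Then, for all sufficiently large $\lambda$, every policy satisfies
\begin{equation}\label{eq:large}
\int_Y\int_0^\infty\sum_x\gamma_x(t,y)\ip{\nu_{t,y}}{u_x}\de t\de y\le\bar V(\lambda).
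\end{equation}
\end{lemma}

\begin{proof}
For $x\ne\bar x$, the ratio $\ip{\mu_y}{u_xe^{-\phi s}}/\ip{\mu_y}{e^{-\phi s}}$ extends to a continuous negative function on $[0,\infty]\times Y$. So all these ratios are at most $-d$ for some $d>0$. Let $C=\max_\omega\sum_x|u_x(\omega)|$ and $\lambda>C/d$.

Fix $y$. The inner integral in \eqref{eq:large} is weak$^*$ continuous, so it has a maximizer. The marginal value of $\gamma_x(t)$ is
\[
\ip{\nu_{t,y}}{u_x}-\int_t^\infty\ip{\nu_{r,y}}{f_x\,\gamma(r)\cdot u}\de r .
\]
It is continuous in $t$, and the second term is at most $C\nu_{t,y}(\Omega)/\lambda$ in absolute value. Let $t^*$ be the supremum of the dates at which $\Gamma_x=0$ for all $x\ne\bar x$. If $t^*$ is finite, then $\nu_{t^*,y}$ is proportional to $e^{-\phi s}\mu_y$ for some $s$. All signals $x\ne\bar x$ then have negative marginal values near $t^*$, so none of them trades just after $t^*$. This contradicts the definition of $t^*$. Hence the maximizer trades only with $\bar x$, and its value is at most that of waiting.
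\end{proof}

\paragraph*{Part (1).}
Let $X=\{x',x'',\bar x\}$ and
\[
\mu=(1,1,1),\quad v=(-1,-1,\tfrac32),\quad v_B=(1,2,3),\quad \phi=\eta\,(1,10^2,10^4).
\]
At the three states, let $f_{x'}/(1-\phi)=(0.01,0.99,0.5)$ and $f_{x''}=1-\phi-f_{x'}$. Assumptions~\ref{as:1}--\ref{as:3} hold for small $\eta$.

For $x\ne\bar x$, we have $\ip{\mu_y}{vf_x}\to-1/4$ uniformly in $y$. By \eqref{eq:F}, Lemma~\ref{lem:large} applies with $u_x=vf_x$. Thus $V^*=\bar V$ at large rates.

At $\lambda=1/10$, let all types make one offer forever, and let $x'$ and $\bar x$ accept it. As $\eta\to0$, the buyers' belief $\nu$ becomes proportional to $(1/0.11,\,1/1.09,\,1/0.6)$. In the limit, $P_{x''}(\nu)<2<P_{x'}(\nu)$. So buyers best reply if the price is $P_{x'}(\nu)$. Only $\bar x$-buyers earn a rent, and it is $O(\eta)$. The profit tends to
\[
-\tfrac1{11}-\tfrac{99}{109}+\tfrac54>0 .
\]
Hence $\Pi>\bar V$ for small $\eta$.

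\paragraph*{Part (2).}
Let $X=\{1,2,3\}$ and
\begin{gather*}
\mu=(100,100,\tfrac{10}9),\qquad v=(-1000,1001,1),\qquad v_B=\big(0,1,\tfrac1{40\eta}\big),\\
f_3=\phi=\eta\,(1,2,360),\qquad f_2=(0.01-\eta,\,0.01,\,0.9),\qquad f_1=1-f_2-f_3 .
\end{gather*}
For small $\eta$, Assumptions~\ref{as:1}--\ref{as:3} hold and $f$ is strictly log-supermodular. Note that $\mu f_2\to(1,1,1)$.

At $\lambda=1/100$, let all types make one offer forever, at the price that makes signal $2$ indifferent when signals $2$ and $3$ accept. The surplus tends to $(-1000+1001)/0.02+1/0.91$. Only signal $3$ earns a rent. Since the price is nonnegative, this rent is at most $\frac{10}{9}\cdot\frac{360}{40}\cdot\frac1{0.91}+o(1)$. The profit therefore exceeds $40$ for small $\eta$, and $\Pi>\bar V$.

For large rates, consider any profile with best-replying buyers. Acceptance probabilities increase in the signal, so the rate of trade increases in the state. Hence, at almost every offer, the probability of state $3$ is at most $1/2$ under $\nu^o$, and at most $1/3+o(1)$ after signal $2$. Here $o(1)$ refers to $\eta\to0$ and is uniform over rates and profiles. In \eqref{eq:rent}, keep only the pairs of states that include state $3$. If signal $2$ accepts with positive probability, then signal $3$ earns at least
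\[
\Big(\frac1{40\eta}-1\Big)\,200\eta\,\Big(\frac23-o(1)\Big)f_2(3)\,\nu^o(\{3\})\ \ge\ 3f_2(3)\,\nu^o(\{3\}).
\]
If signal $1$ accepts with positive probability, then signal $2$ earns at least
\[
\Big(\frac1{40\eta}-1\Big)\big(0.89-o(1)\big)\,\frac12\,\nu^o(\{3\})\ \ge\ 300\,\nu^o(\{3\}).
\]
Subtracting these rents from the surplus, $V_S$ is at most the left side of \eqref{eq:large} with
\[
u_3=v\phi,\qquad u_2=(v-3\cdot\mathbf 1_{\omega=3})f_2,\qquad u_1=vf_1-300\cdot\mathbf 1_{\omega=3}.
\]
As $\eta\to0$, $\mu_yu_2\to(-1000,1001,-2)$ uniformly in $y$, and the limit of $\mu_yu_1$ is at most $99$ times this vector in each coordinate. With $r=\eta s$, the product $e^r\ip{\mu_y}{u_2e^{-\phi s}}$ therefore converges uniformly to
\[
e^{-r}\big[1-1000(e^r-1)-2e^{-358r}\big].
\]
The bracket is negative for $r\le1/1000$, because then $2e^{-358r}>1$. It is negative for $r\ge1/1000$, because then $1000(e^r-1)\ge1$. The whole expression tends to $-1000$ as $r\to\infty$, so it is bounded away from zero. Thus the hypotheses of Lemma~\ref{lem:large} hold for $u_1$ and $u_2$ when $\eta$ is small, and $\Pi=\bar V$ at all sufficiently large rates. \qed

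\begin{thebibliography}{99}

\bibitem[Akkar(2025)]{akkar}
Akkar, D.~C. (2025). ``The (Mis)use of Information in Decentralised Markets.'' arXiv:2506.06848.

\bibitem[Bose et~al.(2006)]{bose06}
Bose, S., G.~Orosel, M.~Ottaviani, and L.~Vesterlund (2006). ``Dynamic Monopoly Pricing and Herding.'' \emph{RAND Journal of Economics} 37, 910--928.

\bibitem[Bose et~al.(2008)]{bose08}
Bose, S., G.~Orosel, M.~Ottaviani, and L.~Vesterlund (2008). ``Monopoly Pricing in the Binary Herding Model.'' \emph{Economic Theory} 37, 203--241.

\bibitem[Karlin and Rubin(1956)]{karlin}
Karlin, S. and H.~Rubin (1956). ``The Theory of Decision Procedures for Distributions with Monotone Likelihood Ratio.'' \emph{Annals of Mathematical Statistics} 27, 272--299.

\bibitem[Keller et~al.(2005)]{keller}
Keller, G., S.~Rady, and M.~Cripps (2005). ``Strategic Experimentation with Exponential Bandits.'' \emph{Econometrica} 73, 39--68.

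\bibitem[Lehmann(1988)]{lehmann}
Lehmann, E.~L. (1988). ``Comparing Location Experiments.'' \emph{Annals of Statistics} 16, 521--533.

\bibitem[Manne(1960)]{manne}
Manne, A.~S. (1960). ``Linear Programming and Sequential Decisions.'' \emph{Management Science} 6, 259--267.

\bibitem[McLennan(1998)]{mclennan}
McLennan, A. (1998). ``Consequences of the Condorcet Jury Theorem for Beneficial Information Aggregation by Rational Agents.'' \emph{American Political Science Review} 92, 413--418.

\bibitem[Milgrom and Weber(1982)]{milgrom}
Milgrom, P.~R. and R.~J. Weber (1982). ``A Theory of Auctions and Competitive Bidding.'' \emph{Econometrica} 50, 1089--1122.

\bibitem[Ottaviani and Prat(2001)]{ottaviani}
Ottaviani, M. and A.~Prat (2001). ``The Value of Public Information in Monopoly.'' \emph{Econometrica} 69, 1673--1683.

\bibitem[Preusser(2025)]{preusser}
Preusser, J. (2025). ``Waiting for Trade in Markets with Aggregate Uncertainty.'' arXiv:2508.06132.

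\end{thebibliography}

\end{document}
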